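\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Lambert series over sets no denser than the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b\ge2$ be an integer, and let $A\subseteq\N$ be an infinite set whose
elements up to $x$ have reciprocal sum $O(\log\log x)$. We prove that
$\sum_{a\in A}1/(b^a-1)$ is irrational. This answers a question of Erd\H{o}s
for every set no denser than the primes, whatever its multiplicative
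structure. It contains both his theorem for convergent reciprocal sums and
the theorem of Tao and Ter\"av\"ainen for the primes. We also prove that the
reciprocals of the Fibonacci numbers of prime index have an irrational sum.
Rationality produces integer carries, and a signed combination of carries at
dilated points cancels the large divisors. The number of small divisors is
then confined to few digit words, which contradicts an anticoncentration
estimate.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the positive integers and reserve the letter $p$ for primes.
An integer $b\ge2$ and an infinite set $A\subseteq\N$ define the Lambert series
\[
 \mathcal L_b(A)=\sum_{a\in A}\frac1{b^a-1}=\sum_{n\ge1}f(n)b^{-n},
 \qquad f(n)=\#\{a\in A:a\mid n\}.
\]
The coefficients $f(n)$ are unbounded, so the arithmetic of the sum depends on
how consecutive values of $f$ interact through carries. Erd\H{o}s asked whether
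$\mathcal L_2(A)$ is always irrational; see~\cite[p.~62]{ErdosGraham}
and~\cite[Problem~257]{Bloom}. We show that it is whenever $A$ is no denser
than the primes.

Most known cases rely on special structure. Erd\H{o}s treated $A=\N$ by forcing
high powers of $b$ to divide consecutive values of the divisor
function~\cite{Erdos1948}, and Duverney and Tachiya refined this method for
other multiplicatively defined sets~\cite{DuverneyTachiya}. Borwein reached the
case $A=\N$ through Pad\'e approximation~\cite{Borwein}. An arbitrary set offers
neither multiplicativity nor a functional equation.

Sparseness can take the place of structure. Erd\H{o}s proved irrationality for
pairwise coprime sets with $\sum_{a\in A}1/a<\infty$, and stated that
coprimality can be dropped~\cite{Erdos1968}. Duverney, Suzuki and Tachiya
obtained related results for the Fibonacci numbers $F_n$, including the
irrationality of $\sum_p1/F_{p^k}$ for every $k\ge2$~\cite{DST}. To our
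knowledge the case $k=1$ has remained open. When the reciprocal sum converges,
a typical integer has no large divisor in $A$. This can fail as soon as the sum
diverges.

The basic divergent example is the set of primes. Pratt handled it under a
prime tuples conjecture~\cite{Pratt}, and Tao and Ter\"av\"ainen did so
unconditionally~\cite{TaoTeravainen}. They cancel the first shifts by an
alternating sum over a cube of dilations, and control the remaining shifts by a
correlation estimate for multiplicative functions. They note that prime powers
can be treated similarly, and expect their method to cover sets sufficiently
like the primes. Both steps use the fact that $f$ is then an additive function.

Theorem~\ref{thm:main} assumes only a bound on the size of $A$. We take the
cancellation by dilations from~\cite{TaoTeravainen} and change it in two ways.
First, we replace the cube by a sum of hexagons. This cancels $L$ shifts with
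$6^{L/3}$ terms instead of $2^L$, so first moments suffice for the remaining
shifts, even when $b=2$. Second, we replace additivity by monotonicity: a
bounded function that increases under divisibility is almost invariant under
multiplication by a random prime from a long range.

This invariance applies to the divisors of $n$ that exceed a fixed power of
$n$. The smaller divisors do not cancel, but they can be studied in the
Kubilius model. We first show that rationality forces $A$ to have many
multiples at every scale. The number of small divisors is therefore widely
spread, whereas the carries determine almost all of its digits. A count of words
with few exceptional positions gives the contradiction. Such a count is combined
with integer carries also in Wang's work on polynomial weights~\cite{Wang}.

The argument needs the expected number of large divisors to be bounded. It does
not reach all sets of density zero, and we do not settle Erd\H{o}s's question
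for arbitrary $A$. Section~2 introduces the carries and the model. Section~3
cancels the large divisors and proves Theorem~\ref{thm:main}, and Section~4
proves Theorem~\ref{thm:fib}.

\begin{theorem}[Irrationality at prime density]\label{thm:main}
Let $b\ge2$ be an integer, and let $A\subseteq\N$ be an infinite set with
\begin{equation}\label{eq:hyp}
 \sum_{a\in A,\ a\le x}\frac1a=O(\log\log x)\qquad(x\to\infty).
\end{equation}
Then $\mathcal L_b(A)$ is irrational.
\end{theorem}

\begin{theorem}[Fibonacci numbers of prime index]\label{thm:fib}
For every infinite set $A$ of primes, $\sum_{p\in A}1/F_p$ does not belong to
$\Q(\sqrt5)$. In particular, $\sum_p1/F_p$ is irrational.
\end{theorem}

\begin{corollary}[Growth and coprimality]\label{cor:main}
Let $A=\{a_1<a_2<\cdots\}$. Then $\mathcal L_b(A)$ is irrational for every
$b\ge2$ in each of the following cases:
\begin{enumerate}
\item $a_k\gg k\log k$;
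\item the $a_k$ are pairwise coprime;
\item every $a_k$ has the form $p+t$, for a fixed integer $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case~\eqref{eq:hyp} follows by summation, and in the third it
follows from Mertens' theorem. In the second case the elements greater than $1$
have distinct least prime factors, so the sum in~\eqref{eq:hyp} is at most
$1+\sum_{p\le x}1/p$.
\end{proof}

\paragraph{Example.}
The classical identity
\[
 \sum_{k\ge0}\frac1{F_{2^k}}=\frac{7-\sqrt5}2
\]
shows that Theorem~\ref{thm:fib} does not extend to all sets
satisfying~\eqref{eq:hyp}.

In Sections~2 and~3 we assume~\eqref{eq:hyp} and suppose that
$Q\mathcal L_b(A)\in\Z$ for some $Q\in\N$. Put
\[
 m(y,y')=\sum_{a\in A,\ y<a\le y'}\frac1a,\qquad
 f_Z(n)=\#\{a\in A:a\le Z,\ a\mid n\},\qquad \kappa=\frac1{4b}.
\]
We write $\|\cdot\|$ for the distance to the nearest integer. Distances between
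random variables are total variation distances between their laws.

\section{Carries and divisors at every scale}

For $n\ge0$, define the tail
\[
 T(n)=\sum_{j\ge1}f(n+j)b^{-j}.
\]
The second assertion below is the result stated in~\cite{Erdos1968}. We include
a proof.

\begin{lemma}[Carries and divergence]\label{lem:carries}
We have $QT(n)\in\Z$ for all $n\ge0$, and $\sum_{a\in A}1/a=\infty$.
\end{lemma}

\begin{proof}
The first assertion follows from $T(0)=\mathcal L_b(A)$ and
$T(n+1)=bT(n)-f(n+1)$. An element $a$ contributes $b^{n\bmod a}/(b^a-1)$ to
$T(n)$. Since $A$ is infinite, every $n\ge1$ has $T(n)>T(0)$, and hence
$T(n)-T(0)\ge1/Q$.

Average this over $n=y!\,k$ with $1\le k\le X$. The elements $a\le y$ contribute
nothing to the difference. For $a>y$, the congruence $a\mid y!\,k+j$ forces
$\gcd(a,y!)\mid j$, so it has at most $Xj/a+1$ solutions. Thus
\[
 \frac1Q\le\sum_{j\ge1}b^{-j}
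 \left(j\,m(y,\infty)+\frac{|A\cap[1,y!\,X+j]|}X\right).
\]
If the reciprocal sum converged, $A$ would have density zero. Letting
$X\to\infty$ and then $y\to\infty$ would give a contradiction.
\end{proof}

Let $z$ be a Haar-random element of $\widehat\Z=\prod_p\Z_p$. Its $p$-adic
components are independent, and $f_Z(z)$ is defined as for integers. For a
finite set $\mathcal Q$ of primes, the $\mathcal Q$-part of $z$ is its largest
divisor composed of primes in $\mathcal Q$. By Mertens' estimates, the
$y$-smooth part $z_{\le y}$ satisfies
\begin{equation}\label{eq:smooth}
 \E\log z_{\le y}\ll\log y\quad(y\ge2),\qquad
 \E\,z_{\le y}^{1/\log y}\ll1\quad(y\ge10).
\end{equation}

We need a form of the Kubilius model~\cite{Kubilius} in which each shift has its
own range of primes. The proof is the Brun--Hooley
sieve~\cite{FordHalberstam}.

\begin{lemma}[Transfer to the model]\label{lem:model}
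Let $n$ be uniform on an arithmetic progression with $X$ terms. For
$1\le i\le I$, let $r_i\in\Z$ and let $\mathcal Q_i$ be a set of primes in
$[2I,X^{\varepsilon_i}]$. Suppose that none of these primes divides the common
difference or any $r_i-r_{i'}$ with $i\ne i'$. Suppose also that
$\sum_i\sqrt{\varepsilon_i}\le\theta$, where $\theta$ is below a small absolute
constant. Write $\boldsymbol\sigma(n)$ for the vector of $\mathcal Q_i$-parts of
the numbers $n+r_i$. Then
\[
 \PP(\boldsymbol\sigma(n)=\mathbf s)\ge(1-\theta)\,\PP(\boldsymbol\sigma(z)=\mathbf s)
 \qquad\text{whenever }s_1\cdots s_I\le X^{1/4},
\]
and the distance between $\boldsymbol\sigma(n)$ and $\boldsymbol\sigma(z)$ is
$O(\theta)$.
\end{lemma}

\begin{proof}
We may assume that some $\mathcal Q_i$ is nonempty, so that $X^{\theta^2}\ge2$.
The conditions at the primes dividing $s_1\cdots s_I$ select residue classes
modulo $(s_1\cdots s_I)^2\le X^{1/2}$. Fix one such class. Modulo every other
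prime we must avoid $\nu(p)=\#\{i:p\in\mathcal Q_i\}\le p/2$ residues.

Group the other primes with $\nu(p)>0$ into blocks
$X^{2^{-t-1}}<p\le X^{2^{-t}}$, and discard the empty blocks. The remaining ones
satisfy
\[
 \tfrac12\theta^{-2}<2^t\ll\log X,\qquad
 \lambda_t:=\sum_{p\text{ in block }t}\frac{\nu(p)}p\ll\theta2^{t/2}.
\]
Let $N_t$ count the primes of block $t$ at which a forbidden residue occurs, and
set
\[
 k_t=2\lceil\theta^{1/2}2^{t/2}\rceil,\qquad
 \Phi_t=\sum_{k\le k_t}(-1)^k\binom{N_t}k,\qquad
 V_t=\binom{N_t}{k_t+1}.
\]
The Bonferroni inequalities give $\Phi_t-V_t\le\mathbf1_{N_t=0}\le\Phi_t$, and so
\[
 \prod_t\mathbf1_{N_t=0}\ge\prod_t\Phi_t-\sum_tV_t\prod_{t'\ne t}\Phi_{t'}.
\]
Under Haar measure the blocks are independent, and
\[
 \E\Phi_t\ge\PP(N_t=0)\ge e^{-2\lambda_t},\qquad
 \E V_t\le\frac{\lambda_t^{k_t+1}}{(k_t+1)!}\le2^{-k_t}e^{-2\lambda_t}.
\]
The minorant therefore has mean at least $(1-\theta/2)\prod_t\PP(N_t=0)$.

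The minorant is a signed sum of indicators of distinct residue classes, with
moduli at most $X^{\sum_t(k_t+1)2^{-t}}\le X^{1/8}$. There are at most $X^{1/4}$
of them, so passing from $z$ to $n$ costs at most $X^{-3/4}$. The main term is at
least $X^{-1/2}e^{-O(\sqrt{\log X})}$, and the relative error is below
$\theta/2$. This proves the inequality. By~\eqref{eq:smooth} and Markov's
inequality, the vectors with $s_1\cdots s_I>X^{1/4}$ have Haar probability
$O(\theta^2)$, which gives the last assertion.
\end{proof}

The next estimate is the standard bound for total influence. It is also a dual
form of the Tur\'an--Kubilius inequality. Let $z^{(p)}$ be $z$ with its $p$-adic
component replaced by $1$.

\begin{lemma}[Influence of the primes]\label{lem:influence}
Let $G(z)\in[0,1]$ depend only on finitely many valuations of $z$. For every
finite set $\mathcal Q$ of primes,
\[
 \sum_{p\in\mathcal Q}\frac1p\,\E\bigl(G(pz)-G(z)\bigr)
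 =\sum_{p\in\mathcal Q}\Bigl(1-\frac1p\Bigr)\E\bigl(G(z)-G(z^{(p)})\bigr)
 \le\Bigl(\sum_{p\in\mathcal Q}\frac1p\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Both sums equal the covariance of $G(z)$ and
$\sum_{p\in\mathcal Q}\mathbf1_{p\mid z}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

The number of $y$-smooth integers up to $x$ is $O(xe^{-\log x/(2\log y)})$ for
$2\le y\le x$~\cite[Chapter~III.5]{Tenenbaum}. Hence the integers $a$ with no
prime factor above $\exp\sqrt{\log a}$ have a convergent reciprocal sum. By
Lemma~\ref{lem:carries}, there are arbitrarily large $a_0\in A$ with a prime
factor $q>\exp\sqrt{\log a_0}$. Put $H=\lfloor\frac12\exp\sqrt{\log a_0}\rfloor$,
so that
\begin{equation}\label{eq:a0}
 q>2H,\qquad a_0\le\exp(2\log^2H).
\end{equation}
Until the end of Section~3, all asymptotics are taken as $H\to\infty$ through
these values. Set
\[
 \eta=\exp(-\log^3H),\quad B=\eta^{-3},\quad W=\prod_{p\le B}p^H,\quad
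 K=\lfloor b^{H/2}\rfloor,\quad y_i=\exp(B^i).
\]
We write $w_\flat$ for the $B$-smooth part of $w$.

\begin{proposition}[Divisors at every scale]\label{prop:scales}
For every $1\le i\le K$, the probability that $z$ has a divisor in
$A\cap(y_i,y_{i+1}]$ exceeds $\eta$.
\end{proposition}

\begin{proof}
Suppose this fails for $i$. Put $Z=y_i$ and $Y=y_{i+1}$, and let $\mathcal M$ be
the set of multiples of $A\cap(Z,Y]$. Since
$\PP(z_{\le Y}=n)=n^{-1}\prod_{p\le Y}(1-1/p)$ for $n\le Y$, we have
\[
 \sum_{n\in\mathcal M,\ n\le Y}\frac1n\ll\eta\log Y.
\]
As $\log W\ll HB=o(\log Y)$, some $X=3^kW$ with $3^k\ge Y^{1/2}$ and $3X\le Y$
satisfies $|\mathcal M\cap(X,3X]|\ll\eta X$.

Let $n$ be uniform in $(X,2X]$. With probability $1-O(H\eta)$ we have
$f(n+j)=f_Z(n+j)$ for all $1\le j\le H$. By~\eqref{eq:hyp},
$\E f(n+j)\ll j^2\log\log X$, so the terms of $T(n)$ with $j>H$ have mean at most
$b^{-H/2+o(H)}$. Hence
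\[
 S(n)=\sum_{j=1}^Hb^{-j}f_Z(n+j)
\]
satisfies $\|QS(n)\|\le\kappa$ with probability $1-O(H\eta)$. Outside an event of
probability $O(H2^{-H})$, the class of $n$ modulo $W$ determines the $B$-smooth
parts of $n+1,\ldots,n+H$. In each class, apply Lemma~\ref{lem:model} to the
primes in $(B,Z]$, with $\varepsilon_j=2/B$. This gives
\begin{equation}\label{eq:quiet}
 \PP(\|QS(z)\|>\kappa)\ll H\eta.
\end{equation}

Put $w=a_0z$. Obtain $w'$ from $w$ by resampling its $q$-adic component uniformly
from the class $H\bmod q$. Both have density at most $a_0$ with respect to Haar
measure. Since $q>2H$,
\[
 f_Z(w+t)=f_Z(w'+t)\quad(0<|t|<H),\qquad \Delta:=f_Z(w)-f_Z(w')\ge1.
\]
Moreover, $\E\Delta\le a_0m(0,Z)\le b^{H/2+o(H)}$. With probability $1-o(1)$
there is therefore an index $1\le j\le H$ with $2\kappa<Q\Delta b^{-j}\le\frac12$.
For this index $S(w-j)-S(w'-j)=\Delta b^{-j}$, so one of $w-j$ and $w'-j$ lies in
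the event in~\eqref{eq:quiet}. Summing over $j$ gives $1\ll a_0H^2\eta$, contrary
to~\eqref{eq:a0}.
\end{proof}

\section{Cancelling the large divisors}

For $\omega=(u_\omega,v_\omega)\in\Z^2$, put $\pi_j(\omega)=v_\omega+ju_\omega$. We
need a signed set whose sums along the fibres of $\pi_1,\ldots,\pi_L$ vanish. In
discrete tomography such a set is called a switching component.

\begin{lemma}[Sums of hexagons]\label{lem:hexagons}
Let $L$ be a positive multiple of $12$. There are a set $\Omega\subset\N^2$ of
$M=6^{L/3}$ points with distinct first coordinates, and signs $c_\omega=\pm1$,
with the following properties. For $1\le j\le L$, every nonempty fibre of $\pi_j$
on $\Omega$ consists of exactly two points, of opposite signs. For $j>L$, the map
$\pi_j$ is injective on $\Omega$.
\end{lemma}

\begin{proof}
Partition $\{1,\ldots,L\}$ into the translates by multiples of $12$ of
\[
 \{1,2,6\},\quad\{3,4,8\},\quad\{10,9,5\},\quad\{12,11,7\}.
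\]
Each triple has the form $\{t,t+s,t+5s\}$ with $s=\pm1$. Associate with it the
vectors
\[
 e_1=4(1,-t),\qquad e_2=-5(1,-t-s),\qquad e_3=(1,-t-5s).
\]
Its hexagon consists of the points $e_k$, with sign $+1$, and $-e_k$, with sign
$-1$. With $i=s(j-t)$, the three numbers $s\pi_j(e_k)$ are $4i$, $5-5i$ and
$i-5$. They sum to zero and are distinct for every integer $i$. Hence $\pi_j$ is
injective on the hexagon unless one of them vanishes, that is, unless $j$ is in
the triple. In that case the fibres are three pairs with opposite signs.

Call the hexagons $\Omega_1,\ldots,\Omega_{L/3}$. Let $\Omega$ be a translate of
$\sum_kR^k\Omega_k$ lying in $\N^2$, with the product signs. Within a hexagon the
first coordinates are distinct, so every nonzero difference of values of $\pi_j$
has absolute value $\asymp_Lj$. If $R$ is large, two points of $\Omega$ therefore
have the same image under $\pi_j$ only when all their components do. The same
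applies to the first coordinate.
\end{proof}

Fix $\delta>0$, small in terms of $b$, and put
\[
 \varepsilon_j=\Bigl(\frac\delta{4Mj^2}\Bigr)^2,\qquad
 \xi=\exp(-\log^8H),\qquad J=\lfloor\log^9H\rfloor.
\]
Take $X=\lfloor\exp\exp\tau\rfloor$ with $\tau$ uniform in $[2K\log B,4K\log B]$.
By~\eqref{eq:hyp}, the mean of $m(X^\alpha,X^{\alpha'})$ is
$O_A(\log(\alpha'/\alpha)+\xi)$ for $0<\alpha<\alpha'\le2$. We may therefore fix
$X$ so that
\begin{equation}\label{eq:masses}
 \sum_{j\ge1}\frac{m(X^{\varepsilon_j},X)}{j^2\log(1/\varepsilon_j)}
 +\frac{m(X^{\xi^2},X^2)}{\log^8H}+\frac{m(X^{1-\xi},X^{1+\xi})}\xi\le C_A,
\end{equation}
where $C_A$ depends only on $A$. Since $6^{1/3}<2$, we may fix $L$ in advance,
independently of $H$, so that
\begin{equation}\label{eq:L}
 9C_AM\sum_{j>L}b^{-j}j^2\log(1/\varepsilon_j)\le\frac{\delta\kappa}{2Q}.
\end{equation}
From now on implicit constants may depend on $A,b,Q,\delta,L$, except that
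constants multiplying a power of $\delta$ are absolute. Set
\[
 Z=X^{\xi^2},\qquad Z_j=X^{\varepsilon_j}\quad(j\le J),\qquad Z_j=Z\quad(J<j\le H).
\]
Then $Z\ge y_{K+1}$ and $\log\log X=b^{H/2+o(H)}$.

Let $\sigma(w)$ be the part of $w$ composed of primes in $(B,Z]$. Given a
$B$-smooth integer $D$, call $s\in\N$ \emph{rich} if at least $\eta K/4$ primes
$p>B$ divide some $a\in A$ with $a\le Z$ and $a\mid Ds$. Every multiple of a rich
integer is rich.

\begin{lemma}[Rich integers]\label{lem:rich}
For some $B$-smooth $D\le\exp(\log^7H)$,
\[
 \rho:=\PP(\sigma(z)\text{ is rich})\ge\eta/3.
\]
\end{lemma}

\begin{proof}
Consider the indices $2\le i\le K$ for which $z$ has a divisor in
$A\cap(y_i,y_{i+1}]$ and $z_{\le y_{i-1}}\le y_i$. By
Proposition~\ref{prop:scales} and~\eqref{eq:smooth}, each index qualifies with
probability at least $\eta-O(1/B)$. So at least $\eta K/2$ indices qualify with
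probability at least $2\eta/5$. The divisor at a qualifying index has a prime
factor in $(y_{i-1},y_{i+1}]$, and one prime serves at most two indices.
By~\eqref{eq:smooth}, $z_\flat>\exp(\log^7H)$ has probability $o(\eta)$. Take for
$D$ a suitable value of $z_\flat$.
\end{proof}

Fix this $D$, which has at most $2\log^7H$ prime factors counted with
multiplicity. Let $\mathcal P$ be the set of primes in $(H^2,H^{\log H}]$ that do
not divide $D$. Then $\lambda=\sum_{p\in\mathcal P}1/p\to\infty$.

Green and Tao proved that every set of primes of positive relative upper density
contains arbitrarily long arithmetic progressions~\cite[Theorem~1.2]{GreenTao}.
Fix $k>\max u_\omega$. For large $y$, any set containing a third of the primes in
$(y,2y]$ then contains a $k$-term progression. Indeed, a union of widely
separated counterexamples would contain no $(k+1)$-term progression. In each
dyadic interval inside $(H^2,H^{\log H}]$, we can thus greedily cover half of the
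primes by disjoint progressions $g,g+h,\ldots,g+(k-1)h$ in $\mathcal P$. Choose one
of all these progressions with probability proportional to $1/g$, and put
\[
 U_\omega=g+hu_\omega,\qquad N=\prod_{\omega\in\Omega}U_\omega,\qquad
 r_{\omega,j}=jU_\omega+hv_\omega=jg+h\pi_j(\omega).
\]
The $U_\omega$ are distinct primes, $h<g$, and disjointness gives
\begin{equation}\label{eq:marginal}
 \PP(U_\omega=p)\ll\frac1{p\lambda}\qquad(p\in\mathcal P).
\end{equation}
Also $DN\mid W$ and $DN\le\exp(2\log^7H)$. For $j\le H$ we have
$0<r_{\omega,j}<B$. In this range $r_{\omega,j}$ determines $j$ and
$\pi_j(\omega)$, because $g>H^2$ is coprime to $h$ and $\pi_j(\omega)=O(H)$.

Fix $\omega_*\in\Omega$. Choose $j_*$ uniformly in $(J,H]$, independently of
$(g,h)$, and write $r_*=r_{\omega_*,j_*}$. Finally choose $n$ uniformly in
$[1,WX]$, subject to
\[
 U_\omega\mid n+hv_\omega\quad(\omega\in\Omega),\qquad D\mid n+r_*.
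\]
Define the integers
\[
 s_\omega=\frac{n+hv_\omega}{U_\omega},\qquad
 \ell_{\omega,j}=s_\omega+j=\frac{n+r_{\omega,j}}{U_\omega},\qquad
 \ell_*=\ell_{\omega_*,j_*}.
\]
For $j\le H$, the prime $U_{\omega'}$ divides $n+r_{\omega,j}$ exactly when
$\pi_j(\omega')=\pi_j(\omega)$. For $j\le L$, the two points $\omega,\omega'$ of a
fibre therefore share a cofactor $\ell^\circ_{\omega,j}=\ell^\circ_{\omega',j}$:
\begin{equation}\label{eq:pair}
 \ell_{\omega,j}=U_{\omega'}\ell^\circ_{\omega,j},\qquad
 \ell_{\omega',j}=U_\omega\ell^\circ_{\omega,j}.
\end{equation}
For $j>L$ put $\ell^\circ_{\omega,j}=\ell_{\omega,j}$.

The \emph{frame} is $\mathcal F=(g,h,j_*,n\bmod W)$. Given the frame, $n$ is uniform
on a progression with $X$ terms and difference $W$. Call the frame
\emph{regular} if
\begin{enumerate}
\item[(a)] no $n+r_{\omega,j}$ with $j\le H$ is divisible by any $U_{\omega'}^2$, or
by any $p^H$ with $p\le B$;
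\item[(b)] $\gcd(D,r_{\omega,j}-r_*)\le H$ for all $\omega$ and all $j\le J$.
\end{enumerate}
A regular frame determines the $B$-smooth parts of all $\ell_{\omega,j}$ with
$j\le H$.

\begin{lemma}[Smooth parts]\label{lem:frames}
The frame is regular with probability $1-o(1)$. Moreover, for $j\le J$:
\begin{enumerate}
\item $\PP(\mathcal F\text{ is regular and }d\mid\ell^\circ_{\omega,j})\le3/d$ for
every $B$-smooth $d$;
\item given $(g,h)$, the distance between $(\ell^\circ_{\omega,j})_\flat$ and
$z_\flat$ is $o(1)$;
\item given $(g,h,j_*)$, the distance between $(\ell_*)_\flat$ and $Dz_\flat$ is
$o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(g,h,j_*)$, condition (a) fails with probability $O(1/H+DNH2^{-H})$. Fix
$(g,h)$ and $r=r_{\omega,j}$. As $j_*$ varies, $r_*-r$ runs over a progression
with $H-J$ terms whose difference is coprime to $D$. Thus
\begin{equation}\label{eq:divisor}
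 \PP(e\mid r_*-r)\le\frac1e+\frac2H\qquad(e\mid D).
\end{equation}
An integer exceeding $H$ has a divisor $e>\sqrt H$ that is either prime or at
most $H$. Since $D$ has $O(\log^7H)$ prime factors,
\[
 \sum_{e\mid D,\ e>\sqrt H}\frac1e
 \le H^{-1/20}\prod_{p\mid D}(1-p^{-9/10})^{-1}=H^{-1/20+o(1)}.
\]
Hence $\gcd(D,r_*-r)>H$ has probability at most $H^{-1/20+o(1)}$. Summing over the
$MJ$ pairs $(\omega,j)$ proves the first assertion.

In (1), condition (a) allows us to assume that $d\mid W$ and $\gcd(d,N)=1$. Put
$e=\gcd(d,D)$. Given $(g,h,j_*)$, the probability that $d\mid n+r$ is $e/d$ if
$e\mid r_*-r$, and zero otherwise. Condition (b) forces $e\le H$,
and~\eqref{eq:divisor} gives the bound.

For (2), the primes of $D$ above $\log^8H$ divide $r_*-r$ with total probability
$o(1)$. Applying Lemma~\ref{lem:model} with $I=1$ to the other primes of $D$ shows
that $\gcd(D,n+r)=\gcd(D,r_*-r)$ is within $o(1)$ of $\gcd(D,z)$. Given this
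divisor, the valuations of $n+r$ at the primes $p\le B$ not dividing $N$,
truncated at $H$, have the same law as those of $z$. The truncation and the primes
of $N$ matter with probability $o(1)$. This proves (2). The last two sentences,
applied to $n+r_*$ and $Dz$, prove (3).
\end{proof}

Let $\mathcal E$ be the event that $\sigma(\ell_*)$ is rich. It may be rare, so we
measure all errors relative to $\rho$.

\begin{lemma}[Conditioning on richness]\label{lem:condition}
For every frame, $\PP(\mathcal E\mid\mathcal F)=(1+o(1))\rho$. If $j\le J$ and
$d\le X^{1-\xi}$ has no prime factor up to $B$, then
\[
 \PP(\mathcal E\text{ and }d\text{ divides }\ell_{\omega,j}\mid\mathcal F)\le3\rho/d.
\]
\end{lemma}

\begin{proof}
The divisibility condition selects a subprogression with between $X^\xi/2$ and
$2X/d$ terms. On it $\ell_*$ is coprime to $d$, because
$0<|r_{\omega,j}-r_*|<B$. By Lemma~\ref{lem:model}, $\sigma(\ell_*)$ is then within
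$O(\sqrt\xi)=o(\eta)$ of the part of $\sigma(z)$ coprime to $d$. That part is rich
with probability at most $\rho$, with equality when $d=1$.
\end{proof}

The contribution of the small divisors to $\sum_\omega c_\omega T(s_\omega)$ is
\[
 S=\sum_{\omega\in\Omega}c_\omega\sum_{j=1}^Hb^{-j}f_{Z_j}(\ell_{\omega,j}).
\]

\begin{proposition}[Large divisors]\label{prop:large}
We have $\PP(\mathcal E\text{ and }\|QS\|>\kappa)\le(\delta+o(1))\rho$.
\end{proposition}

\begin{proof}
The number $Q\sum_\omega c_\omega T(s_\omega)$ is an integer. The difference
$\sum_\omega c_\omega T(s_\omega)-S$ is the sum of $c_\omega b^{-j}$ over the triples
$(\omega,j,a)$ such that $a\in A$, $a\mid\ell_{\omega,j}$, and either $j>H$ or
$a>Z_j$. We split this sum into three parts. By Lemmas~\ref{lem:frames}
and~\ref{lem:condition}, irregular frames contribute $o(\rho)$ to the probability.

The first part consists of the triples with $j>J$ or $a>X^{1-\xi}$. Counting
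multiples of $a$ gives $\PP(a\mid\ell_{\omega,j})\ll jDN/a$, and
$\ell_{\omega,j}\le X^{1+\xi}$ for $j\le H$. We treat the ranges $j>H$, $J<j\le H$
and $j\le J$ by~\eqref{eq:hyp} and~\eqref{eq:masses}. The mean absolute value of
this part is
\[
 \ll DN\bigl(b^{-H/2+o(H)}+b^{-J}J\log^8H+\xi\bigr)=o(\eta).
\]
It therefore exceeds $\kappa/(2Q)$ in absolute value with probability $o(\rho)$.

For $j\le J$ put $A_j=A\cap(Z_j,X^{1-\xi}]$ and
\[
 \mu_j(w)=\sum_{a\in A_j,\ a_\flat\mid w}\frac{a_\flat}a.
\]
Given a regular frame, Lemma~\ref{lem:condition} shows that
$\mathbf1_{\mathcal E}\cdot\#\{a\in A_j:a\mid\ell_{\omega,j}\}$ has mean at most
$3\rho\mu_j(\ell_{\omega,j})$.

The second part consists of the triples with $L<j\le J$ and $a\in A_j$. By
Lemma~\ref{lem:frames}(1), \eqref{eq:masses} and~\eqref{eq:L}, its absolute value,
restricted to $\mathcal E$ and to regular frames, has mean at most
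\[
 9\rho M\sum_{L<j\le J}b^{-j}m(Z_j,X)\le\frac{\delta\kappa\rho}{2Q}.
\]
So it exceeds $\kappa/(2Q)$ there with probability at most $\delta\rho$.

The third part has $j\le L$ and $a\in A_j$. By~\eqref{eq:pair} it cancels in
pairs, unless some $a\in A_j$ divides $U\ell^\circ$ but not $\ell^\circ$, where
$U=U_{\omega'}$ and $\ell^\circ=\ell^\circ_{\omega,j}$. Fix $\omega$ and $j$. Given a
regular frame, this happens together with $\mathcal E$ with probability at most
\[
 3\rho\min\{1,\mu_j(U\ell^\circ)-\mu_j(\ell^\circ)\}.
\]
By Lemma~\ref{lem:frames}(2), replacing $\ell^\circ$ by a copy of $z$ independent of
$U$ changes the mean of the minimum by $o(1)$. The function
$G=\min\{1,\lambda^{-1/4}\mu_j\}$ increases under divisibility, and
\[
 \min\{1,\mu_j(Uz)-\mu_j(z)\}
 \le\mathbf1_{\mu_j(z)>\lambda^{1/4}-1}+\lambda^{1/4}\bigl(G(Uz)-G(z)\bigr).
\]
The first term has mean $O(\lambda^{-1/4})$, since $\E\mu_j(z)\le m(Z_j,X)\ll1$. So
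does the second, by~\eqref{eq:marginal} and Lemma~\ref{lem:influence}. There are
only $ML$ pairs $(\omega,j)$. Hence the probability that $\mathcal E$ holds and the
third part is nonzero is $o(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a regular frame, and let
$\beta=\PP(\mathcal E\text{ and }\|QS\|>\kappa\mid\mathcal F)$. For each distinct value
$r=r_{\omega,j}$ with $j\le H$, let $\sigma_r$ be the part of $n+r$ composed of
primes in $(B,Z_j]$. These numbers determine $S$ and $\mathcal E$.
Lemma~\ref{lem:model} applies to them with $\theta=\delta$, because
\[
 M\sum_{j\le J}\sqrt{\varepsilon_j}+MH\xi\le\delta.
\]
In the Haar model, making $\sigma_{r_*}$ independent of the other coordinates
changes the law by $O(\sum_{p>B}H/p^2)=o(\eta)$. After this change,
\eqref{eq:smooth} shows that $\mathcal E$ and $\prod_r\sigma_r>X^{1/4}$ hold together
with probability $O(\delta^2\rho)+O(\xi^2)$. Thus, in the modified model,
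$\mathcal E$ and $\|QS\|>\kappa$ hold together with probability at most
$2\beta+O(\delta\rho)$.

Since $j_*>L$, the coordinate $\sigma_{r_*}$ enters $S$ only through the term
$\pm b^{-j_*}f_Z((\ell_*)_\flat\sigma_{r_*})$. For $B$-smooth $d$, define
\[
 e(d,j)=\min_{t\in\mathbb R}\,
 \PP\bigl(\|Qb^{-j}f_Z(d\sigma(z))-t\|>\kappa\bigm|\sigma(z)\text{ is rich}\bigr).
\]
Fixing the other coordinates gives $e((\ell_*)_\flat,j_*)\le2\beta/\rho+O(\delta)$.
We average over frames, using Proposition~\ref{prop:large},
Lemma~\ref{lem:frames}(3) and~\eqref{eq:smooth}. This yields a $B$-smooth multiple
$d\le\exp(2\log^7H)$ of $D$ with
\[
 \sum_{J<j\le H}e(d,j)=O(\delta H).
\]

Put $\phi(z)=Qf_Z(d\sigma(z))$, so that $\E\phi\le Qd\,m(0,Z)\le b^{H/2+o(H)}$. By
Markov's inequality there are reals $t_1,\ldots,t_H$ and an absolute constant $C$
such that
\begin{equation}\label{eq:concentrated}
 \PP(\sigma(z)\text{ is rich and }\phi(z)\in\mathcal V)\ge\rho/2,
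\end{equation}
where $\mathcal V$ is the set of integers $0\le v<b^H$ satisfying
$\|vb^{-j}-t_j\|\le\kappa$ for all but at most $C\delta H$ indices $j\le H$. Given
$v\bmod b^{j-1}$, the possible values of $vb^{-j}$ modulo $1$ are $1/b>2\kappa$
apart. The inequality at $j$ therefore determines the next digit of $v$. For small
$\delta$ it follows that
\[
 |\mathcal V|\le\sum_{i\le C\delta H}\binom Hib^i\le b^{H/8}.
\]

Now fix $v$. If $\sigma(z)$ is rich and $\phi(z)=v$, then $\phi(z^{(p)})<v$ for at
least $\eta K/4$ primes $p\in(B,Z]$, since $D\mid d$. Apply
Lemma~\ref{lem:influence} to the increasing function $G=\mathbf1_{\phi\ge v}$. It
gives
\[
 \PP(\sigma(z)\text{ is rich and }\phi(z)=v)
 \le\frac8{\eta K}\Bigl(\sum_{p\le Z}\frac1p\Bigr)^{1/2}\le b^{-H/4+o(H)}.
\]
Summing over $\mathcal V$ and using~\eqref{eq:concentrated}, we find
$\rho\le b^{-H/8+o(H)}$. This contradicts $\rho\ge\frac13\exp(-\log^3H)$.
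\end{proof}

\section{Fibonacci numbers of prime index}

Here the base is $\alpha=(1+\sqrt5)/2$, which is too small for the hexagons. The
coefficients are now essentially additive, so fibres with more than two points are
harmless. We use the quadratic residue sets that occur in the arithmetic Kakeya
problem; see Green and Ruzsa~\cite{GreenRuzsa}.

\begin{lemma}[Subexponential configurations]\label{lem:kakeya}
There are arbitrarily large integers $L<P$, with $\log P=o(L)$, for which the
following holds. There are points $(u,v_u)$, where $1\le u\le P$ and $0\le v_u<P$,
and weights $c_u\in\{0,\pm1\}$ that sum to zero on every fibre of
$\pi_1,\ldots,\pi_L$, but not on every fibre of $\pi_{L+1}$.
\end{lemma}

\begin{proof}
Let $P$ be the product of the first $k$ odd primes, let $v_u=u^2\bmod P$, and put
$L_0=\lfloor(6/5)^k\rfloor$. The polynomial $u^2+ju$ takes $(p+1)/2\le2p/3$ values
modulo each $p\mid P$. So $\pi_j$ has at most $(j+1)(2/3)^kP$ nonempty fibres, and
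$\pi_1,\ldots,\pi_{L_0}$ have at most $2(24/25)^kP$ in total. Since
$\log P\ll k\log k$, for large $k$ we have
\[
 (P+1)^{2(24/25)^kP}<2^P.
\]
Two distinct sets of points therefore have equal counts on all these fibres. Let
$(c_u)$ be the difference of their indicators. As $\pi_P$ is injective,
cancellation first fails at some index $L+1$ with $L_0\le L<P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
We may assume $2\notin A$. Let $\chi$ be the nonprincipal character modulo $4$. For
odd $p$ we have $1/F_p=\sqrt5\sum_{k\ge1}\chi(k)\alpha^{-pk}$. The sum in the
theorem is thus $\sqrt5\,T(0)$, where now
\[
 T(s)=\sum_{j\ge1}\chi(s+j)\gamma(s+j)\alpha^{-j},\qquad
 \gamma(n)=\sum_{p\in A,\ p\mid n}\chi(p).
\]
Suppose that $QT(0)\in\Z[\alpha]$ for some $Q\in\N$. The recurrence
$T(s)=\alpha T(s-1)-\chi(s)\gamma(s)$ shows that $QT(s)\in\Z[\alpha]$. It also bounds
the Galois conjugate:
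\begin{equation}\label{eq:conj}
 |T(s)'|\le|T(0)'|+\sum_{0\le i<s}\alpha^{-i}|\gamma(s-i)|.
\end{equation}

Take the configuration of Lemma~\ref{lem:kakeya}. Implicit constants are now
independent of $L$. Put
\[
 h=(4P)!,\qquad U_u=1+hu,\qquad N=\prod_{u\le P}U_u,\qquad r_{u,j}=j+h(v_u+ju).
\]
The $U_u$ are pairwise coprime, are $1$ modulo $4$, and have no prime factor up to
$4P$. Also $\log N\le P^3$. Let $r_*$ be a value of $r_{u,L+1}$ whose fibre has
total weight $c\ne0$. The conditions
\[
 U_u^2\mid n+hv_u\quad(1\le u\le P),\qquad n+r_*\equiv1\pmod4
\]
define one class modulo $4N^2$. For $n$ in this class put $s_u(n)=(n+hv_u)/U_u$.
Then $U_u(s_u+j)=n+r_{u,j}$, and the two factors are coprime for $1\le j\le2L$.
For these $j$,
\begin{equation}\label{eq:additive}
 \chi(s_u+j)\gamma(s_u+j)=\chi(n+j)\bigl(\gamma(n+r_{u,j})-\gamma(U_u)\bigr).
\end{equation}

Only $O(P^3\log P)$ primes divide $N$ or a nonzero difference $r_{u,j}-r_*$ with
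$1\le j\le2L$. Among the first $P^4$ elements of $A$, choose $P^2$ other primes in a
single class modulo $4$. Let $V$ be their product, and put $X=(4N^2V)^2$. If $y$ is
the $P^4$-th element of $A$, then $\log X\ll P^3\log y$. Splitting the sum at $y$
gives
\[
 \sum_{p\in A,\ p\le X}\frac1p\ll\log P.
\]
Choose $n_0$ uniformly from our class in $[1,X]$. Choose $n_1$ in the same way,
with the further condition $V\mid n_1+r_*$. Each $n_i$ ranges over a progression
with at least $\sqrt X$ terms, whose difference has $O(P^3)$ prime factors. Any
other prime $p\le\sqrt X$ divides $n_i+r_{u,j}$ with probability at most $2/p$. For
every $j\in\Z$, a positive value of $n_i+r_{u,j}$ has $O(\log(2+|j|))$ prime factors
above $\sqrt X$.

Consider
\[
 \Delta=\sum_{u\le P}c_u\bigl(T(s_u(n_1))-T(s_u(n_0))\bigr)\in Q^{-1}\Z[\alpha].
\]
By~\eqref{eq:additive}, the shifts $j\le L$ contribute nothing. For $L<j\le2L$, the
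terms $\gamma(U_u)$ and the primes of $N$ contribute equally at $n_0$ and $n_1$. In
this range a prime of $V$ divides $n_1+r_{u,j}$ only if $r_{u,j}=r_*$, which forces
$j=L+1$. The preceding estimates and~\eqref{eq:conj} give
\[
 \Delta=\pm cP^2\alpha^{-L-1}+R,\qquad
 \E|R|\ll\alpha^{-L}P\log P+\alpha^{-2L}P^4,\qquad \E|\Delta'|\ll P^4.
\]
Since $1\le|c|\le P$ and $\log P=o(L)$, some choice of $n_0,n_1$ has
$0<|\Delta|\ll P^3\alpha^{-L}$ and $|\Delta'|\ll P^4$. The norm of $Q\Delta$ is then a
nonzero integer of size $O(P^7\alpha^{-L})=o(1)$, which is impossible.
\end{proof}

\section*{Disclosure}

This paper was written by an AI system. The proofs have not been formally verified.

\end{document}
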